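\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\spec}{Cspec}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\ssup}{ssup}
\DeclareMathOperator{\U}{U}

\begin{document}
\title{Sparse families and the $C$-sequence spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lambie-Hanson and Rinot proved that a regular cardinal $\theta<\kappa$ belongs to the $C$-sequence spectrum of $\kappa$ exactly when $\U(\kappa,\kappa,\theta,\theta)$ has a closed witness. We give a short, self-contained proof that uses no walks on ordinals and treats all $\theta$ and $\kappa$ alike. It rests on a single lemma about families of subsets of $\kappa$. The same lemma gives short proofs of their structure theorem for the $C$-sequence number, and removes a hypothesis from their result on turning somewhere-closed colorings into closed ones.
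\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\kappa$ be a regular uncountable cardinal. A \emph{$C$-sequence} over $\kappa$ is a sequence $\vec C=\langle C_\beta\mid\beta<\kappa\rangle$ in which each $C_\beta$ is a closed and cofinal subset of $\beta$. Todorcevic \cite[Theorem~1.8]{Tod87} showed that if $\kappa$ is weakly compact, then for any such sequence there is an unbounded subset of $\kappa$ each of whose proper initial segments is included in some $C_\beta$. Lambie-Hanson and Rinot measured the failure of this property by counting how many of the $C_\beta$ are needed.

\begin{defn}[\cite{LHR21}]
Write $\chi(\vec C)$ for the least cardinal $\chi$ for which some $\Delta\in[\kappa]^\kappa$ has the following property: for each $\alpha<\kappa$, the set $\Delta\cap\alpha$ is covered by at most $\chi$ many terms of $\vec C$.

The \emph{$C$-sequence spectrum} $\spec(\kappa)$ is the set of infinite values taken by $\chi(\vec C)$ as $\vec C$ ranges over the $C$-sequences over $\kappa$. The \emph{$C$-sequence number} $\chi(\kappa)$ is $0$ if $\kappa$ is weakly compact, and is the supremum of all the values $\chi(\vec C)$ otherwise.
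\end{defn}

Their earlier work on products of Knaster posets had led them to a second measure of incompactness, phrased in terms of colorings.

\begin{defn}[\cite{LHR18}]
Let $c:[\kappa]^2\rightarrow\theta$ be a coloring, and put $D^c_{\le i}(\beta):=\{\alpha<\beta\mid c(\alpha,\beta)\le i\}$.
\begin{enumerate}
\item $c$ \emph{witnesses $\U(\kappa,\mu,\theta,\chi)$} if, given $\sigma<\chi$, $i<\theta$ and a pairwise disjoint family $\mathcal A\s[\kappa]^\sigma$ of size $\kappa$, one can find $\mathcal B\in[\mathcal A]^\mu$ such that $\min(c[a\times b])>i$ whenever $a<b$ are in $\mathcal B$.
\item For $\Sigma\s\kappa$, $c$ is \emph{$\Sigma$-closed} if $\acc^+(X)\cap\Sigma\s X$ for every set $X$ of the form $D^c_{\le i}(\beta)$. It is \emph{closed} if this holds with $\Sigma=\kappa$.
\end{enumerate}
\end{defn}

The culminating result of \cite{LHR21} is that the two measures agree. Our main purpose is to give a simple proof of it. Theorem~D of \cite{LHR21} is the equivalence of the first two clauses below, and the third clause is added in \cite[\S5.4]{LHR21}.

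\begin{thma}[Lambie-Hanson and Rinot]
For an infinite regular cardinal $\theta<\kappa$, these statements are equivalent:
\begin{enumerate}
\item $\theta\in\spec(\kappa)$;
\item $\U(\kappa,\kappa,\theta,\theta)$ has a closed witness;
\item $\U(\kappa,2,\theta,\theta)$ has a witness that is $\Sigma$-closed for a stationary $\Sigma\s E^\kappa_{\ge\theta}$.
\end{enumerate}
\end{thma}
\begin{proof}
$(1)\implies(2)$ is Theorem~\ref{forward}, $(2)\implies(3)$ is immediate, and $(3)\implies(1)$ is Theorem~\ref{backward}.
\end{proof}

In \cite{LHR21}, both directions pass through a lemma that rebuilds a given coloring by walking along a specially prepared $C$-sequence, so as to make it closed and give it a ``covering property''. That lemma depends on the theorem that the supremum $\chi(\kappa)$ is attained, on an analysis of the function $\rho_2$, and on results of \cite{LHR18}. The cases $\theta=\omega$ and $\kappa=\theta^+$ are handled separately. We know of no other proof in the literature.

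The proof given here needs none of this, and its only tool is Fodor's lemma. We isolate a property of an arbitrary family of subsets of $\kappa$, called \emph{$\sigma$-sparseness}. For the terms of a $C$-sequence, it says that $\chi(\vec C)>\sigma$. For the sets $D^c_{\le i}(\beta)$ of a closed coloring, it is the unboundedness demanded by $\U(\ldots)$. Unlike those two conditions, it is visibly preserved when one takes closures, or unions of two sets. So a coloring can be closed simply by closing the sets $D^c_{\le i}(\beta)$, and all of these sets can be inserted into a single $C$-sequence.

The same method proves the structure theorem for the $C$-sequence number, which is Theorem~A of \cite{LHR21}.

\begin{thmb}[Lambie-Hanson and Rinot]\hfill
\begin{enumerate}
\item If $\chi(\kappa)>1$, then some $\kappa$-Knaster poset has an $\omega^{\mathrm{th}}$ power that is not $\kappa$-Knaster.
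\item $\kappa$ is greatly Mahlo whenever $\chi(\kappa)\le1$.
\item If $\chi(\kappa)>1$, then $\spec(\kappa)$ has least element $\omega$ and greatest element $\chi(\kappa)$.
\item Any finitely many stationary subsets of $E^\kappa_{>\chi(\kappa)}$ reflect at a common point.
\end{enumerate}
\end{thmb}
\begin{proof}
(1) and the first half of (3) are Corollary~\ref{minimum}. The second half of (3) is Theorem~\ref{maximum}. (2) is Corollary~\ref{mahlo}, and (4) is Theorem~\ref{reflection}.
\end{proof}

Along the way we obtain the following. In \cite[\S5.3]{LHR21}, this conclusion is reached under the additional assumption that $\chi\le\chi(\kappa)$.

\begin{thmc}
Let $\theta$ and $\chi$ be infinite. If $\U(\kappa,2,\theta,\chi)$ has a witness that is $\Sigma$-closed for a stationary $\Sigma\s E^\kappa_{\ge\chi}$, then $\U(\kappa,\kappa,\theta,\chi)$ has a closed witness.
\end{thmc}
\begin{proof}
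Combine Lemmas \ref{tosparse} and \ref{fromsparse}.
\end{proof}

Several ingredients have precedents. The first half of the proof of Lemma~\ref{key} is the familiar argument from Solovay's splitting theorem. It is applied to $C$-sequences in \cite{BR19} and \cite[\S5.4]{LHR21}, and the case $\sigma=1$ of Corollary~\ref{cseq} is in essence the characterization of strongly amenable $C$-sequences by Inamdar and Rinot \cite[\S3]{IR}. The second half is a pressing-down argument as in \cite[Lemma~2.1]{LHR21}. Deriving $\U(\ldots)$ from gaps in the sets $D^c_{\le i}(\beta)$ goes back to \cite[Lemma~4.2]{LHR18}. The two constructions in Section~\ref{colorings} are variants of those in \cite[\S\S5.1--5.2]{LHR21}. Our contribution is the notion of a sparse family, and the use of its closure properties to make these constructions work directly.

\subsection{Organization of this paper}
Section~\ref{sparse} develops sparse families. Section~\ref{colorings} completes the proofs of Theorems A and~C. Section~\ref{number} proves Theorem~B and is not needed for the other two theorems. Section~\ref{remarks} contains some final comments.

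\subsection{Notation and conventions}
The letters $\theta$ and $\chi$ stand for infinite cardinals $\le\kappa$, and $\sigma$ stands for a nonzero, possibly finite, cardinal below $\kappa$. We write $E^\alpha_{>\sigma}$ for $\{\delta<\alpha\mid\cf(\delta)>\sigma\}$, and similarly with other subscripts. For $X\s\kappa$, we let $\overline X$ be the closure of $X$ in the order topology of $\kappa$, and put
\[
\ssup(X):=\sup\{\alpha+1\mid\alpha\in X\},\quad
\acc^+(X):=\{\delta<\ssup(X)\mid\sup(X\cap\delta)=\delta>0\}.
\]
For sets of ordinals, $a<b$ means that each element of $a$ is below each element of $b$. All subsequences have length $\kappa$. ``Inaccessible'' means weakly inaccessible.

\section{Sparse families}\label{sparse}

\begin{defn}
A sequence $\langle X_\xi\mid\xi<\kappa\rangle$ of subsets of $\kappa$ \emph{escapes above} $\epsilon<\kappa$ if, for each $\alpha<\kappa$, we have $X_\xi\cap\alpha\s\epsilon$ for all sufficiently large $\xi$. It \emph{escapes} if it escapes above some $\epsilon<\kappa$.

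A family $\mathcal F\s\mathcal P(\kappa)$ is \emph{sparse} if every $\kappa$-sequence of its members has a subsequence that escapes. Let $\mathcal F^\sigma$ be the family of unions of at most $\sigma$ members of $\mathcal F$. We call $\mathcal F$ \emph{$\sigma$-sparse} if $\mathcal F^\sigma$ is sparse.
\end{defn}

\begin{lemma}\label{closure}
If $\mathcal F$ and $\mathcal G$ are $\sigma$-sparse, then so are:
\begin{enumerate}
\item the family of all subsets of members of $\mathcal F$;
\item $\mathcal F\cup\mathcal G$ and $\{X\cup Y\mid X\in\mathcal F,\ Y\in\mathcal G\}$;
\item $\{\overline X\mid X\in\mathcal F\}$;
\item $\{g^{-1}[X]\mid X\in\mathcal F\}$, for any $g:\kappa\rightarrow\kappa$ satisfying $g(\gamma)\ge\gamma$ for all $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
A union of at most $\sigma$ members of the new family is included in, respectively, $X$, $X\cup Y$, $\overline X$ or $g^{-1}[X]$, for some $X\in\mathcal F^\sigma$ and $Y\in\mathcal G^\sigma$. Clause~(1) is now clear. For (2), pass to a subsequence twice. For (3), note that $X\cap\alpha\s\epsilon$ implies $\overline X\cap\alpha\s\epsilon+1$. For (4), note that $X\cap\ssup(g[\alpha])\s\epsilon$ implies $g^{-1}[X]\cap\alpha\s\epsilon$.
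\end{proof}

The next lemma says that a family can fail to be $\sigma$-sparse in only one way.

\begin{lemma}\label{key}
Suppose that $\sigma^+<\kappa$ and that $\mathcal F$ is not $\sigma$-sparse. Then there is a club $D\s\kappa$ such that, for each $\alpha<\kappa$, some $G\in[\mathcal F]^{\le\sigma}$ satisfies
\[
D\cap E^\alpha_{>\sigma}\s\bigcup_{X\in G}\acc^+(X)
\quad\text{and}\quad
\sup(X)>\alpha\text{ for all }X\in G.
\]
\end{lemma}
\begin{proof}
Fix $G_\xi\in[\mathcal F]^{\le\sigma}$, for $\xi<\kappa$, such that the sequence of the sets $X_\xi:=\bigcup G_\xi$ has no escaping subsequence. For each $\epsilon<\kappa$, there is $f(\epsilon)<\kappa$ such that $X_\xi$ meets $[\epsilon,f(\epsilon))$ for all $\xi\ge f(\epsilon)$. Indeed, otherwise every $\alpha<\kappa$ would admit $\xi\ge\alpha$ with $X_\xi\cap\alpha\s\epsilon$, and we could recursively pick a subsequence escaping above $\epsilon$. Let $E$ be the club of nonzero limit ordinals closed under $f$. Then
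\begin{equation}\tag{$*$}
\sup(X_\xi\cap\delta)=\delta\quad\text{whenever }\delta\in E\text{ and }\xi\ge\delta.
\end{equation}

The map $\xi\mapsto\sup\{\sup(X)\mid X\in G_\xi,\ \sup(X)<\xi\}$ is regressive on the stationary set $E^\kappa_{>\sigma}$. By Fodor's lemma, it takes a constant value $\eta$ on a stationary set $S$. Put $D:=E\setminus(\eta+1)$.

Given $\alpha<\kappa$, pick $\xi\in S$ above $\alpha$ and let $G:=\{X\in G_\xi\mid\sup(X)\ge\xi\}$. Consider any $\delta\in D\cap E^\alpha_{>\sigma}$. By $(*)$, and since $\cf(\delta)>|G_\xi|$, some $X\in G_\xi$ has $\sup(X\cap\delta)=\delta$. Then $\sup(X)>\eta$, so $X\in G$ by the choice of $\eta$. In particular $\sup(X)>\delta$, and hence $\delta\in\acc^+(X)$.
\end{proof}

\begin{cor}\label{cseq}
For a $C$-sequence $\vec C$ over $\kappa$, we have $\chi(\vec C)>\sigma$ if and only if $\{C_\beta\mid\beta<\kappa\}$ is $\sigma$-sparse. When this holds, $\sigma^+<\kappa$.
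\end{cor}
\begin{proof}
If $\Delta$ witnesses $\chi(\vec C)\le\sigma$, then for each $\xi$ pick a union $X_\xi\supseteq\Delta\cap\xi$ of at most $\sigma$ terms of $\vec C$. Each point of $\Delta$ is in $X_\xi$ for all large $\xi$, so no subsequence escapes.

Now suppose that $\chi(\vec C)>\sigma$. Each $\alpha<\kappa$ is covered by the $|\alpha|$ many sets $C_{\gamma+1}$, $\gamma<\alpha$, so $\sigma^+<\kappa$. If the family were not $\sigma$-sparse, then with $D$ as in Lemma~\ref{key}, the set $D\cap E^\kappa_{>\sigma}$ would witness $\chi(\vec C)\le\sigma$, because $\acc^+(C_\beta)\s C_\beta$.
\end{proof}

\begin{cor}\label{avoid}
For every stationary $\Sigma\s E^\kappa_{>\sigma}$, the following family is $\sigma$-sparse:
\[
\mathcal N(\Sigma):=\{X\s\kappa\mid\acc^+(X)\cap\Sigma=\emptyset\}.
\]
\end{cor}
\begin{proof}
Otherwise, take $D$ as in Lemma~\ref{key}. Any point of $D\cap\Sigma$ is then in $\acc^+(X)$ for some $X\in\mathcal N(\Sigma)$, which is absurd.
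\end{proof}

\section{Closed colorings and the spectrum}\label{colorings}

For a coloring $c:[\kappa]^2\rightarrow\theta$ and $i<\theta$, write $\mathcal D^c_i:=\{D^c_{\le i}(\beta)\mid\beta<\kappa\}$.

\subsection{Colorings and sparse families}

\begin{lemma}\label{tosparse}
Suppose that $c$ is a $\Sigma$-closed witness to $\U(\kappa,2,\theta,\chi)$, where $\Sigma\s E^\kappa_{\ge\chi}$ is stationary. Then $\mathcal D^c_i$ is $\sigma$-sparse for all $i<\theta$ and $\sigma<\chi$.
\end{lemma}
\begin{proof}
Suppose that this fails for $i$ and $\sigma$, and let $D$ be given by Lemma~\ref{key}. As $c$ is $\Sigma$-closed, for each $\delta\in D\cap\Sigma$ there is a set $b_\delta$ of at most $\sigma$ ordinals, all above $\delta$, such that
\[
D\cap\Sigma\cap\delta\s\bigcup_{\beta\in b_\delta}D^c_{\le i}(\beta).
\]
Put $a_\delta:=\{\delta\}\cup b_\delta$. Choose $T\in[D\cap\Sigma]^\kappa$ so that the sets $a_\delta$, $\delta\in T$, have the same size, and $a_\gamma<a_\delta$ for all $\gamma<\delta$ in $T$. For any such $\gamma<\delta$, there is $\beta\in a_\delta$ with $c(\gamma,\beta)\le i$. Since $\gamma\in a_\gamma$, the family $\{a_\delta\mid\delta\in T\}$ contradicts the hypothesis on $c$.
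\end{proof}

\begin{lemma}\label{fromsparse}
Let $c:[\kappa]^2\rightarrow\theta$ be any coloring such that $\mathcal D^c_i$ is $\sigma$-sparse for all $i<\theta$ and $\sigma<\chi$. Then
\[
d(\alpha,\beta):=\min\{i<\theta\mid\alpha\in\overline{D^c_{\le i}(\beta)}\}
\]
defines a closed witness to $\U(\kappa,\kappa,\theta,\chi)$.
\end{lemma}
\begin{proof}
We have $D^d_{\le i}(\beta)=\beta\cap\overline{D^c_{\le i}(\beta)}$. So $d$ is closed and, by Lemma~\ref{closure}, $\mathcal D^d_i$ is $\sigma$-sparse for all $i<\theta$ and $\sigma<\chi$.

Fix such $i$ and $\sigma$, and a sequence $\langle a_\xi\mid\xi<\kappa\rangle$ of pairwise disjoint members of $[\kappa]^\sigma$. After passing to a subsequence, the sets $X_\xi:=\bigcup_{\beta\in a_\xi}D^d_{\le i}(\beta)$ escape above some $\epsilon$. Choose indices $\xi(\zeta)$ by recursion on $\zeta<\kappa$. At stage $\zeta$, let $\alpha:=\ssup(\bigcup_{\eta<\zeta}a_{\xi(\eta)})$, and take $\xi(\zeta)$ so large that
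\[
\min(a_{\xi(\zeta)})\ge\max\{\epsilon,\alpha\}\quad\text{and}\quad X_{\xi(\zeta)}\cap\alpha\s\epsilon.
\]
For $\eta<\zeta$, the set $a_{\xi(\eta)}$ is then included in $[\epsilon,\alpha)$, so it lies below $a_{\xi(\zeta)}$ and misses $X_{\xi(\zeta)}$. That is, $\min(d[a_{\xi(\eta)}\times a_{\xi(\zeta)}])>i$.
\end{proof}

\subsection{From the spectrum to a coloring}

\begin{thm}\label{forward}
For every $\theta\in\spec(\kappa)$, $\U(\kappa,\kappa,\theta,\theta)$ has a closed witness.
\end{thm}
\begin{proof}
Fix $\vec C$ with $\chi(\vec C)=\theta$, as witnessed by $\Delta$, and put $g(\alpha):=\min(\Delta\setminus\alpha)$. For each $\beta<\kappa$, the set $g[\beta]$ is a bounded subset of $\Delta$, so there are ordinals $b(\beta,j)$, for $j<\theta$, with $g[\beta]\s\bigcup_{j<\theta}C_{b(\beta,j)}$. For $\alpha<\beta<\kappa$, let
\[
c(\alpha,\beta):=\min\{j<\theta\mid g(\alpha)\in C_{b(\beta,j)}\}.
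\]
Fix $i<\theta$ and $\sigma<\theta$, and let $\tau:=|i+1|$. As $\tau\cdot\sigma<\theta$, Corollary~\ref{cseq} shows that $\mathcal F:=\{C_\beta\mid\beta<\kappa\}^\tau$ is $\sigma$-sparse. Each $D^c_{\le i}(\beta)$ is included in $g^{-1}[X]$ for some $X\in\mathcal F$, so $\mathcal D^c_i$ is $\sigma$-sparse by Lemma~\ref{closure}. Now apply Lemma~\ref{fromsparse}.
\end{proof}

\subsection{From a coloring to the spectrum}

\begin{thm}\label{backward}
Suppose that $\theta<\kappa$ is regular and that $c$ is a $\Sigma$-closed witness to $\U(\kappa,2,\theta,\theta)$, where $\Sigma\s E^\kappa_{\ge\theta}$ is stationary. Then $\theta\in\spec(\kappa)$.
\end{thm}
\begin{proof}
Let $\mathcal D:=\bigcup_{i<\theta}\mathcal D^c_i$, and let $\sigma<\theta$. As $\theta$ is regular, every member of $\mathcal D^\sigma$ is included in a member of $(\mathcal D^c_i)^\sigma$ for some $i<\theta$. In any $\kappa$-sequence of such sets, $\kappa$ many share the same $i$. So $\mathcal D$ is $\sigma$-sparse by Lemma~\ref{tosparse}. By Corollary~\ref{avoid} and Lemma~\ref{closure}, so is
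\[
\mathcal F:=\mathcal D\cup\mathcal N(E^\kappa_\theta).
\]

Every $\beta<\kappa$ has a cofinal subset $e_\beta\in\mathcal F$:

$\br$ If $\cf(\beta)\le\theta$, take $e_\beta$ of order type $\cf(\beta)$. All points of $\acc^+(e_\beta)$ then have cofinality less than $\theta$.

$\br$ If $\cf(\beta)>\theta$, then one of the $\theta$ many sets $D^c_{\le i}(\beta)$ is cofinal in $\beta$, since their union is $\beta$.

Write each $\beta<\kappa$ in the unique way as $\beta=\theta\cdot\gamma+i$ with $i<\theta$, using ordinal arithmetic, and define
\[
C_\beta:=\beta\cap\overline{e_\beta\cup D^c_{\le i}(\gamma)}.
\]
This is a $C$-sequence. By Lemma~\ref{closure} and Corollary~\ref{cseq}, $\chi(\vec C)>\sigma$ for every $\sigma<\theta$. On the other hand, for every $\gamma<\kappa$ we have $\gamma\le\theta\cdot\gamma$, and hence
\[
\gamma=\bigcup_{i<\theta}D^c_{\le i}(\gamma)\s\bigcup_{i<\theta}C_{\theta\cdot\gamma+i}.
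\]
So $\Delta:=\kappa$ witnesses $\chi(\vec C)\le\theta$. Altogether, $\chi(\vec C)=\theta$.
\end{proof}

This completes the proof of Theorem~A.

\section{The $C$-sequence number}\label{number}

We turn to Theorem~B. The $C$-sequences used in this section are, with small changes, those of \cite[\S2 and \S4]{LHR21}, and Section~\ref{sparse} replaces the individual arguments given there for each of them.

\subsection{The ends of the spectrum}

\begin{thm}\label{maximum}
If $\chi(\kappa)>1$, then $\chi(\kappa)$ is infinite and equals $\chi(\vec C)$ for some $\vec C$.
\end{thm}
\begin{proof}
By Lemma~\ref{closure}(2), a sparse family is $n$-sparse for every finite $n$. So, by Corollary~\ref{cseq}, $\chi(\vec C)>1$ implies $\chi(\vec C)\ge\omega$. Thus $\chi:=\chi(\kappa)$ is infinite, and we are done if $\chi=\omega$.

Suppose that $\chi>\omega$. For each infinite $\sigma<\chi$, fix a $C$-sequence $\vec C^\sigma$ with $\chi(\vec C^\sigma)>\sigma$. If $\cf(\beta)\le\omega$, let $C_\beta$ be cofinal in $\beta$ of order type $\cf(\beta)$. Otherwise, fix an increasing, continuous and cofinal $\pi:\cf(\beta)\rightarrow\beta$, and let
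\[
C_\beta:=\{\pi(\xi)\mid\xi<\cf(\beta)\text{ and }\pi(\xi)\in C^\sigma_\beta\text{ for all infinite }\sigma<\min\{\xi,\chi\}\}.
\]
This is the image of a diagonal intersection of clubs, so it is a club in $\beta$.

Fix an infinite $\sigma<\chi$. By Corollary~\ref{cseq}, $\sigma^+<\kappa$, so $E^\kappa_{>\sigma}$ is stationary. For each $\beta$, the set $C_\beta\setminus C^\sigma_\beta$ has size at most $\sigma$, and therefore belongs to $\mathcal N(E^\kappa_{>\sigma})$. By Lemma~\ref{closure} and Corollaries \ref{cseq} and \ref{avoid}, $\chi(\vec C)>\sigma$. Hence $\chi(\vec C)=\chi$.
\end{proof}

The next lemma is the only place where a walk occurs. It is the argument of \cite[Theorem~6.3.6]{Tod07} and \cite[\S5.1]{LHR21}, recast in terms of sparse families.

\begin{lemma}\label{rho}
If $\chi(\kappa)>1$, then $\U(\kappa,\kappa,\omega,\chi(\kappa))$ has a closed witness.
\end{lemma}
\begin{proof}
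Fix $\vec C$ with $\chi(\vec C)=\chi(\kappa)$. Todorcevic's function $\rho_2$ is given by $\rho_2(\gamma,\gamma):=0$ and $\rho_2(\gamma,\beta):=\rho_2(\gamma,\min(C_\beta\setminus\gamma))+1$ for $\gamma<\beta$. Let $\sigma<\chi(\kappa)$. By Lemma~\ref{fromsparse}, it suffices to show by induction on $n$ that $\mathcal D^{\rho_2}_n$ is $\sigma$-sparse. Note that $\mathcal D^{\rho_2}_0=\{\emptyset\}$.

Assume the statement for $n$, and let $b_\xi\in[\kappa]^{\le\sigma}$ for $\xi<\kappa$. We need an escaping subsequence of the sets $Z_\xi:=\bigcup_{\beta\in b_\xi}D^{\rho_2}_{\le n+1}(\beta)$. By Corollary~\ref{cseq}, we may assume that the sets $X_\xi:=\bigcup_{\beta\in b_\xi}C_\beta$ escape above some $\epsilon$. Ordinals $\beta\le\epsilon$ contribute to $Z_\xi$ only below $\epsilon$, so we may remove them from $b_\xi$. For $\beta>\epsilon$, put $\beta^-:=\min(C_\beta\setminus\epsilon)$. By the induction hypothesis, we may also assume that the sets $Y_\xi:=\bigcup_{\beta\in b_\xi}D^{\rho_2}_{\le n}(\beta^-)$ escape above some $\epsilon'\ge\epsilon$.

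Given $\alpha<\kappa$, let $\xi$ be so large that $X_\xi\cap\alpha\s\epsilon$ and $Y_\xi\cap\alpha\s\epsilon'$. For $\gamma\in[\epsilon',\alpha)$ and $\beta\in b_\xi$, we have $\min(C_\beta\setminus\gamma)=\beta^->\gamma$, so $\rho_2(\gamma,\beta)=\rho_2(\gamma,\beta^-)+1>n+1$. Thus $Z_\xi\cap\alpha\s\epsilon'$.
\end{proof}

\begin{cor}\label{minimum}
If $\chi(\kappa)>1$, then $\omega\in\spec(\kappa)$, and there is a $\kappa$-Knaster poset $\mathbb P$ such that $\mathbb P^\omega$ is not $\kappa$-cc.
\end{cor}
\begin{proof}
By Theorem~\ref{maximum} and Lemma~\ref{rho}, there is a closed witness $c$ to $\U(\kappa,\kappa,\omega,\omega)$. So $\omega\in\spec(\kappa)$ by Theorem~\ref{backward}.

The poset comes from \cite[\S3]{LHR18}. Besides a top element, $\mathbb P$ consists of the pairs $(n,x)\in\omega\times[\kappa]^{<\omega}$ such that $c(\alpha,\beta)>n$ for all $\alpha<\beta$ in $x$. We let $(m,y)\le(n,x)$ if $m=n$ and $y\supseteq x$. Given $\kappa$ many conditions, thin them out so that $n$ is constant and the sets $x$ have the same size and form a $\Delta$-system with root $r$, with the sets $x\setminus r$ linearly ordered by $<$. Applying the property of $c$ to the sets $x\setminus r$ gives $\kappa$ many pairwise compatible conditions. So $\mathbb P$ is $\kappa$-Knaster.

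Finally, put $p_\alpha:=\langle(n,\{\alpha\})\mid n<\omega\rangle\in\mathbb P^\omega$. For $\alpha<\beta<\kappa$, the conditions $p_\alpha$ and $p_\beta$ are incompatible at coordinate $c(\alpha,\beta)$.
\end{proof}

\subsection{Stationary reflection}

Recall that $S$ \emph{reflects} at $\beta$ if $\cf(\beta)>\omega$ and $S\cap\beta$ is stationary in $\beta$. Every $C$-sequence over $\kappa$ satisfies $\chi(\vec C)\le\max\{1,\chi(\kappa)\}$. For weakly compact $\kappa$, this is the theorem of Todorcevic stated in the Introduction, and otherwise it holds by definition.

\begin{thm}\label{reflection}
If $S_0,\ldots,S_n$ are stationary subsets of $E^\kappa_{>\chi(\kappa)}$, then they all reflect at some $\beta<\kappa$.
\end{thm}
\begin{proof}
Let $\sigma:=\max\{1,\chi(\kappa)\}$. Discarding successor ordinals, assume that each $S_k$ is a subset of $E^\kappa_{>\sigma}$. If there is no such $\beta$, then there is a $C$-sequence all of whose terms lie in $\mathcal N(S_0)\cup\dots\cup\mathcal N(S_n)$. This family is $\sigma$-sparse by Corollary~\ref{avoid} and Lemma~\ref{closure}. So $\chi(\vec C)>\sigma$, a contradiction.
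\end{proof}

\begin{lemma}\label{diagonal}
Suppose that $\chi(\kappa)\le1$ and that $\langle S_i\mid i<\kappa\rangle$ is a sequence of stationary subsets of $\kappa$. Then, for stationarily many inaccessible $\beta<\kappa$, every $S_i$ with $i<\beta$ reflects at $\beta$.
\end{lemma}
\begin{proof}
It suffices to show that there is always at least one regular uncountable $\beta$ with this reflection property. Indeed, intersecting $S_0$ with a club forces $\beta$ into that club, so there are stationarily many. Then $\kappa$ is a limit cardinal, so the limit cardinals form a club in $\kappa$, and stationarily many of these $\beta$ are inaccessible.

Suppose that there is no such $\beta$. We may assume that each $S_i$ consists of nonzero limit ordinals. For $i<\kappa$, the family $\{X\s\kappa\mid\otp(X)\le i\}$ is sparse by Lemma~\ref{key} with $\sigma=1$, since $\otp(\acc^+(X))\le\otp(X)$. So its union $\mathcal F_i$ with $\mathcal N(S_i)$ is sparse as well. For each $\beta<\kappa$, choose $i(\beta)$ and a closed cofinal $C_\beta\s\beta$ with $C_\beta\in\mathcal F_{i(\beta)}$ and $C_\beta\cap i(\beta)=\emptyset$, as follows.

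$\br$ If $\cf(\beta)\le\omega$, let $i(\beta):=0$ and take $C_\beta$ of order type $\cf(\beta)$.

$\br$ If $\omega<\cf(\beta)<\beta$, let $i(\beta):=\cf(\beta)$ and take $C_\beta\s\beta\setminus i(\beta)$ of order type $\cf(\beta)$.

$\br$ If $\omega<\cf(\beta)=\beta$, pick $i(\beta)<\beta$ such that $S_{i(\beta)}$ does not reflect at $\beta$, and take $C_\beta\s\beta\setminus i(\beta)$ disjoint from $S_{i(\beta)}$.

Consider any $\kappa$-sequence of terms of $\vec C$. If $\kappa$ many of them have the same value $i(\beta)=i$, then a subsequence escapes because $\mathcal F_i$ is sparse. Otherwise the values $i(\beta)$ tend to $\kappa$, and the sequence itself escapes above $0$. So $\chi(\vec C)>1$, a contradiction.
\end{proof}

We recall the Mahlo hierarchy. Let $\beta$ be regular and uncountable, and let $\xi<\beta^+$. Given a surjection $e$ from $\beta$ onto an ordinal $\ge\xi$, put $f_\xi(\alpha):=\otp(e[\alpha]\cap\xi)$ for $\alpha<\beta$. This is the \emph{canonical function of rank $\xi$} on $\beta$. Modulo clubs, it does not depend on $e$. The cardinal $\beta$ is \emph{$0$-Mahlo} if it is inaccessible. It is \emph{$(\xi+1)$-Mahlo} if stationarily many $\alpha<\beta$ are $f_\xi(\alpha)$-Mahlo. For limit $\eta\le\beta^+$, it is \emph{$\eta$-Mahlo} if it is $\xi$-Mahlo for all $\xi<\eta$. \emph{Greatly Mahlo} means $\beta^+$-Mahlo.

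\begin{cor}\label{mahlo}
If $\chi(\kappa)\le1$, then $\kappa$ is greatly Mahlo.
\end{cor}
\begin{proof}
By Lemma~\ref{diagonal}, $\kappa$ is inaccessible and $1$-Mahlo. Let $0<\eta<\kappa^+$, and assume that $\kappa$ is $(\xi+1)$-Mahlo for all $\xi<\eta$. It suffices to show that $\kappa$ is $(\eta+1)$-Mahlo. Compute $f_\xi$ for all $\xi\le\eta$ from one surjection $e:\kappa\rightarrow\eta$. Each of the sets
\[
S_i:=\{\alpha<\kappa\mid\alpha\text{ is }f_{e(i)}(\alpha)\text{-Mahlo}\}\qquad(i<\kappa)
\]
is stationary. Let $\beta$ be any of the stationarily many inaccessibles given by Lemma~\ref{diagonal}. The map $\bar e(i):=\otp(e[\beta]\cap e(i))$ sends $\beta$ onto $f_\eta(\beta)$. For $i<\beta$, the function $f_{e(i)}\restriction\beta$ is exactly the canonical function of rank $\bar e(i)$ on $\beta$ computed from $\bar e$. As $S_i$ reflects at $\beta$, it follows that $\beta$ is $(\zeta+1)$-Mahlo for all $\zeta<f_\eta(\beta)$. Being inaccessible, $\beta$ is therefore $f_\eta(\beta)$-Mahlo.
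\end{proof}

\section{Concluding remarks}\label{remarks}

Theorem~\ref{forward} does not require $\theta$ to be regular. Theorem~\ref{backward} does: as noted in \cite[\S5.4]{LHR21}, it fails for $\kappa=\theta^+$ when $\theta$ is a singular limit of strongly compact cardinals.

Two of the lettered theorems of \cite{LHR21} are not reproved here. Its Theorem~B gives sufficient conditions for $\spec(\kappa)$ to contain every infinite regular cardinal below $\kappa$, and is obtained by applying the equivalence above to colorings constructed in \cite{LHR18}. Its Theorem~C collects results that use forcing and large cardinals.

\begin{thebibliography}{LHR21}

\bibitem[BR19]{BR19}
A.~M. Brodsky and A.~Rinot, \emph{Distributive Aronszajn trees}, Fund. Math. \textbf{245} (2019), no.~3, 217--291.

\bibitem[IR21]{IR}
T.~Inamdar and A.~Rinot, \emph{Was Ulam right? I: Basic theory and subnormal ideals}, arXiv:2107.05136.

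\bibitem[LHR18]{LHR18}
C.~Lambie-Hanson and A.~Rinot, \emph{Knaster and friends I: Closed colorings and precalibers}, Algebra Universalis \textbf{79} (2018); arXiv:1809.08480.

\bibitem[LHR21]{LHR21}
C.~Lambie-Hanson and A.~Rinot, \emph{Knaster and friends II: The C-sequence number}, J. Math. Log. \textbf{21} (2021), no.~1, 2150002. Section and theorem references are to arXiv:1912.03342.

\bibitem[Tod87]{Tod87}
S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem[Tod07]{Tod07}
S.~Todorcevic, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics, vol.~263, Birkh\"auser, Basel, 2007.

\end{thebibliography}
\end{document}
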